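# Kazarian's recursion to all orders, and Masur–Veech volumes with any number of poles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve Kazarian's recursion for linear Hodge integrals to all orders in $1/g$, uniformly in the degree of the $\lambda$-class. We deduce a complete large genus expansion of the Masur–Veech volumes of the principal strata of quadratic differentials, uniform over all numbers $n\ge0$ of poles and with an explicit leading term. We prove the expansions of volumes and of Siegel–Veech constants conjectured by Yang, Zagier and Zhang. We also show that Aggarwal's volume formula holds exactly when $n=o(g^{2/3})$, and that the area Siegel–Veech constant tends to $1/4$ exactly when $n=o(g^{1/2})$.

## 1. Introduction

Let $V_{g,n}$ be the Masur–Veech volume of $\mathcal Q_{g,n}=\mathcal Q(1^{4g-4+n},-1^n)$. Chen, Möller and Sauvaget [CMS] expressed it through the Hodge integrals
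$$c_{g,k}=\frac{\langle\tau_0^2\tau_2^{3g-1-k}\lambda_k\rangle}{(3g-1-k)!},\qquad g\ge1,\quad 0\le k\le g .$$
Kazarian [Ka] proved that $c_{1,0}=1/12$ and that, for all other pairs,
$$c_{g,k}=\frac{g+1-k}{5g-2-k}c_{g,k-1}+\frac{(5g-6-k)(5g-4-k)}{12}c_{g-1,k}+\frac12\sum_{\substack{g_1+g_2=g\\k_1+k_2=k}}c_{g_1,k_1}c_{g_2,k_2}.\tag{1}$$
He used (1) to test large genus asymptotics numerically.

### Previous results

* Aggarwal [Ag] proved the formula conjectured in [ADGZZ],
$$V_{g,n}=(1+o(1))\,V^*_{g,n},\qquad V^*_{g,n}=\frac4\pi\Big(\frac83\Big)^{4g-4}\Big(\frac{16}3\Big)^n,$$
for $n$ at most a small multiple of $\log g$. He also proved $c_{\rm area}(\mathcal Q_{g,n})\to1/4$ for fixed $n$.
* For fixed $g$, the ratio $V_{g,n}/(n^{g/2}(\pi^2/2)^n)$ has a known limit as $n\to\infty$ [CMS, YZZ]. Fixed $n$ and fixed $g$ are the two regimes recorded in the October 2026 overview in [RZ, §1.1].
* Yang, Zagier and Zhang [YZZ] found two differential-difference equations that imply (1). One is a form of the delay Painlevé I equation [GSV]. On numerical evidence, they conjectured complete expansions of $V_{g,n}$ and $c_{\rm area}(\mathcal Q_{g,n})$ for fixed $n$.
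* The asymptotics of $c_{g,0}$ are known from Painlevé I (see [GIKM, GYZ]), and $c_{g,g}$ is given by the $\lambda_g$ theorem [FP].
* For Weil–Petersson volumes, an expansion uniform in $n$ was recently proved in [W].

### New results

For $0<\theta<\pi$ put
$$T=1-\theta\cot\theta,\qquad x=\frac{1-T^2}2,\qquad A=\theta\Big(T^2-T+\frac{\theta^2}3\Big),$$
$$B=\theta-\sin\theta\cos\theta,\qquad \Delta=\theta^2+T^2-T,\qquad t=5-\frac{4\theta T^2}A,\qquad \nu=\frac{4\theta x}A .$$
By Lemma 6 below, $t$ increases from $0$ to $1$ on $(0,\pi)$, and $\nu$ decreases from $\infty$ to $0$ on $(0,\pi/2]$. Write $\dot t=T\,dt/dT$ and
$$\eta(t)=-t\log t-(1-t)\log(1-t),\qquad S(t)=\log(T^5/A^2)-t\log T-\eta(t).$$
The notation $X\sim Y\sum_j f_jg^{-j}$ means that $X/Y=\sum_{j<M}f_jg^{-j}+O_M(g^{-M})$ for every $M$. "Analytic" on a compact set means real analytic near it.

**Theorem 1.** The function $S$ is analytic on $[0,1]$. There are analytic functions $f_j$ on $[0,1]$ such that, uniformly for $0\le k\le g$,
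$$c_{g,k}\sim\binom gk\Gamma(2g-\tfrac12)\,e^{gS(k/g)}\sum_{j\ge0}\frac{f_j(k/g)}{g^j},\qquad f_0=\frac{\theta}{\pi^{3/2}T}\sqrt{\frac{A\,t(1-t)}{B\,\dot t}}>0 .$$

**Theorem 2.** Define $\theta\in(0,\pi/2]$ by $\nu=n/g$, and put $J=1+\nu/2-x/(T\Delta)$. There are analytic functions $e_j$ on $[0,1]$ such that, uniformly over all $n\ge0$,
$$V_{g,n}\sim K\,\Omega^g\,\Pi^n\Big(1+\sum_{j\ge1}\frac{e_j(T)}{g^j}\Big),$$
where
$$\Omega=\frac{\pi^6(4+\nu)^4}{4(3+\nu)^6A^2},\qquad \Pi=\frac{\pi^2(4+\nu)\,\theta}{(3+\nu)^2A},\qquad K=\frac{8(3+\nu)^{13/2}A^{5/2}}{\pi^7(4+\nu)^{7/2}\,\theta\sqrt{BJ}} .$$

Together with the fixed genus result, this covers every regime in which $g+n\to\infty$.

**Corollary 3.** As $g\to\infty$, we have $V_{g,n}/V^*_{g,n}\to1$ if and only if $n=o(g^{2/3})$. For $n\le g$,
$$V_{g,n}=V^*_{g,n}\exp\Big(-\frac{\pi^2n^3}{3456\,g^2}+O\Big(\frac{n^4}{g^3}+\frac{n+1}g\Big)\Big).$$

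**Theorem 4.** There are polynomials $m_j,C_j\in\mathbb Q[\pi^2][n]$, with $m_0=1$ and $C_0=1/4$, such that for each fixed $n\ge0$,
$$V_{g,n}\sim V^*_{g,n}\sum_{j\ge0}\frac{m_j(n)}{g^j},\qquad c_{\rm area}(\mathcal Q_{g,n})\sim\sum_{j\ge0}\frac{C_j(n)}{g^j}.$$

These are the expansions predicted in [YZZ, Conjectures 1 and 2]. The proof gives a finite algebraic procedure for each coefficient. It yields $m_1=-\pi^2/144$, and the constant in Corollary 3 matches the $n^3$ term of the $m_2$ found numerically in [YZZ]. I have not recomputed the other coefficients tabulated there.

**Theorem 5.** Let $\Lambda^+=\lambda_1^++\dots+\lambda_g^+$ be the sum of Lyapunov exponents of $\mathcal Q_{g,n}$. With $T$ as in Theorem 2, uniformly for $g\ge2$ and $n\ge0$,
$$c_{\rm area}(\mathcal Q_{g,n})=\frac14+\frac{n(1-T)(1+2T)}{6\pi^2(1+T)}+O\Big(\frac n{n+g}+\frac1g\Big),\qquad \Lambda^+=\frac{5g}{18}-\frac{nT^2}{9(1+T)}+O(1).$$
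As $g\to\infty$, we have $c_{\rm area}\to1/4$ if and only if $n=o(\sqrt g)$. If $n^2/g\to\mu$, then $c_{\rm area}\to\frac14+\frac\mu{192}$.

### Method

We divide (1) by its expected asymptotics and read it as a random walk, as is done for linear recursions in [EFLW]. The recursion alone leaves room for corrections in powers of $g^{-2/5}$. We exclude them for fixed $k$ by combining the two equations of [YZZ], and a maximum principle then extends the expansion to all $k$. Sums over $k$ are handled by an identity of the type used in Stein's method.

## 2. Quoted results

Let $T=\sqrt{1-2x}$. A prime on a function of $x$ denotes $\partial_x=-T^{-1}\partial_T$. Besides (1), we use the following four results.

**(a) Volumes** ([CMS]; [YZZ, Lemma 1]). We have
$$V_{g,n}=2^{2g+1}\pi^{6g-6+2n}\frac{(4g-4+n)!}{(6g-7+2n)!}\,a_{g,n},\qquad a_{g,n}=\mathcal H_g^{(n)}(0),\tag{2}$$
where $\mathcal H_0'=\frac16(1-T)^2(1+2T)$, $\mathcal H_1'=\frac1{24}(T^{-2}+T^{-1})$, and
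$$\mathcal H_g=\sum_{k=0}^g\frac{c_{g,k}\,T^{5+k-5g}}{(5g-3-k)(5g-5-k)}\qquad(g\ge2).$$

**(b) Equations** ([YZZ, Theorem 1 and Corollary 2]). Put $\mathcal H=\sum\epsilon^{2g-2}\mathcal H_g$, $P=\frac\epsilon2\partial_x$, $G=\epsilon^2\mathcal H'$, and
$$u=G'=1-T+\sum_{g,k}c_{g,k}\epsilon^{2g}T^{1+k-5g},\qquad \tilde u=\frac{\sin P}P\,u .$$
Then
$$(\cos P)\,u=x+\tfrac12\tilde u^2,\tag{3}$$
$$2\epsilon\partial_\epsilon\tilde u-\tilde u+x\tilde u'=\tfrac{\epsilon^2}{12}\tilde u'''+\tfrac12\tilde u^2\tilde u',\tag{4}$$
$$(\epsilon\partial_\epsilon-\tfrac32)G+xG'=\tfrac14(G')^2+\tfrac{\epsilon^2}{24}G'''.\tag{5}$$
Here (3) is the first equation of their Theorem 1, and (4) is the $x$-derivative of the second. Both are rewritten using $\tilde u=-i\epsilon\partial_x\big(\mathcal H(x+\frac{i\epsilon}2)-\mathcal H(x-\frac{i\epsilon}2)\big)$.

**(c) The $\lambda_g$ theorem** ([FP]; see [YZZ, §2]). We have
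$$c_{g,g}=(4g-3)!!\,(1-2^{1-2g})\frac{2\zeta(2g)}{(2\pi)^{2g}}=(1+o(1))\,\Gamma(2g-\tfrac12)\,\pi^{-2g-1/2}.\tag{6}$$

**(d) Siegel–Veech constants.** For $g\ge2$, Goujard's formula ([Go, Corollary 1]; see [Ag, Proposition 11.1]), rewritten with (2), reads
$$4\pi^2c_{\rm area}(\mathcal Q_{g,n})\,a_{g,n}=\partial_x^n\,[\epsilon^{2g}]\,(\epsilon^2u+G^2)\big|_{x=0}.\tag{7}$$
By [EKZ], $\Lambda^+=\frac{5g-5-n}{18}+\frac{\pi^2}3c_{\rm area}$.

## 3. Preliminaries

Direct differentiation gives
$$\frac{dT}{d\theta}=\frac\Delta\theta=\frac B{\sin^2\theta},\qquad \frac{dA}{dT}=2\theta T,\qquad A'=-2\theta,\qquad T\frac d{dT}\log\frac{T^5}{A^2}=t.\tag{8}$$

**Lemma 6.** We have $\dot t>0$, with $t=T/7+O(T^2)$ as $T\to0$ and $t=1-4/T+O(T^{-2})$ as $T\to\infty$. The function $S$ is analytic on $[0,1]$, with $e^{S(0)}=25/48$ and $e^{S(1)}=\pi^{-2}$. Moreover
$$\frac{d}{dt}(S+\eta)=-\log T,\qquad 1-t(1-t)S''(t)=\frac{t(1-t)}{\dot t}>0.\tag{9}$$
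In particular $S+\eta$ is concave. Finally, $\nu$ decreases from $\infty$ to $0$ for $0<T\le1$.

*Proof.* The function $T=\theta^2/3+\theta^4/45+2\theta^6/945+\cdots$ has positive Taylor coefficients. So it increases from $0$ to $\infty$, and $d\log\theta/d\log T$ is strictly decreasing. Put $\rho=A/(\theta T^2)$, so that $t=5-4/\rho$. By (8),
$$\rho=1-\frac1T+\frac{\theta^2}{3T^2}=\int_0^12\lambda\,\frac{\theta(\lambda T)}{\theta(T)}\,d\lambda .$$
The integrand has positive $T$-derivative for $0<\lambda<1$. Hence $\dot t>0$.

Near $T=0$, the function $\theta^2/3=T-T^2/5+4T^3/175+\cdots$ is analytic in $T$, and $\rho=\frac45+\frac4{175}T+\cdots$. Near $T=\infty$, $\theta$ is analytic in $1/T$. This gives both expansions of $t$. It also shows that $T/t$ is analytic and positive at $t=0$, and that $T(1-t)$ is so at $t=1$. The claims about $S$ follow from
$$S=\log\frac T{\theta^2\rho^2}+t\log\frac tT+(1-t)\log(1-t)=-2\log(\theta\rho)+(1-t)\log\big(T(1-t)\big)+t\log t .$$
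Formula (9) follows from (8). Lastly, $2\nu=(5-t)(T^{-2}-1)$. ∎

We need a bound on
$$\gamma_i=\frac{\Gamma(2i-\frac12)\,\Gamma(2g-2i-\frac12)}{\Gamma(2g-\frac12)}.$$
For fixed $I\ge0$ and $I<i\le g/2$,
$$\gamma_i\le\frac1{g-\frac12}\prod_{m=1}^{2i-1}\frac m{g+m-\frac12}=O_I\big(g^{-2I-2}\,4^{-i}\big),\tag{10}$$
because each factor of the product is at most $\min(\frac12,\frac mg)$.

The next lemma is a version with a parameter of the calculus of factorially divergent series of Bender and Borinsky; see [Bo].

Let $\mathcal A$ be a positive analytic function of $x<\frac12$. For $m\in\frac12+\mathbb Z$ put $\Gamma_m(g)=\Gamma(2g-m)\mathcal A^{m-2g}$. Call a series $F=\sum_{g\ge0} F_g(x)\epsilon^{2g}$ with analytic coefficients *$\mathcal A$-regular* if $F_g$ and each of its $x$-derivatives has a locally uniform asymptotic expansion $\sum_{m\ge m_0}b_m(x)\Gamma_m(g)$ with analytic $b_m$. From the expansion of $F_g$ itself, define the formal expression
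$$\delta F=e^{-\mathcal A/\epsilon}\sum_m b_m\epsilon^m .$$

**Lemma 7.** The $\mathcal A$-regular series form a ring that contains $\epsilon^2$ and is closed under $\partial_x$ and $\epsilon\partial_\epsilon$. The map $\delta$ commutes with $\partial_x$, with $\epsilon\partial_\epsilon$ and with multiplication by $\epsilon^2$. It satisfies $\delta(F\tilde F)=F\,\delta\tilde F+\tilde F\,\delta F$.

*Proof.* Integrating the expansion of $(F_g/\Gamma_{1/2})'$ shows that expansions may be differentiated termwise. The commutation rules then follow from
$$\partial_x\Gamma_m=-\mathcal A'\,\Gamma_{m-1},\qquad 2g\,\Gamma_m=m\Gamma_m+\mathcal A\,\Gamma_{m-1},\qquad \Gamma_m(g-1)=\Gamma_{m+2}(g).$$
By (10), the terms with $I<i<g-I$ in $\sum_iF_i\tilde F_{g-i}$ contribute $O(g^{C-2I})\Gamma_{1/2}(g)$, with $C$ independent of $I$. The remaining terms give the product rule. The same estimate applies to derivatives. ∎

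## 4. The expansion in Theorem 1

This section proves Theorem 1, except for the explicit formula for $f_0$, which is proved in §6.

### Step 1: normalization

Put $h=1/g$, $t=k/g$, and
$$N_{g,k}=\binom gk\Gamma(2g-\tfrac12)e^{gS(k/g)},\qquad r_{g,k}=c_{g,k}/N_{g,k}.$$
Set both to zero outside $0\le k\le g$. For $g\ge2$, (1) becomes
$$r_{g,k}=p\,r_{g,k-1}+q\,r_{g-1,k}+\sum_{1\le i\le g/2}\ \sum_{l=0}^i\omega_{i,l}\,r_{g-i,k-l}.\tag{11}$$
All weights are nonnegative. Here $\omega_{i,l}=c_{i,l}N_{g-i,k-l}/N_{g,k}$, halved if $2i=g$.

Write $t_{i,l}=\frac{t-lh}{1-ih}$ and $h_i=\frac h{1-ih}$. For fixed $i,l$ and large $g$, with underlined exponents denoting falling factorials,
$$p=\frac t{5-t-2h}\exp\frac{S(t-h)-S(t)}h,$$
$$q=\frac{(5-t-6h)(5-t-4h)(1-t)}{12(2-\frac32h)(2-\frac52h)}\exp\frac{(1-h)S(t_{1,0})-S(t)}h,$$
$$\omega_{i,l}=c_{i,l}\,\frac{k^{\underline l}\,(g-k)^{\underline{i-l}}}{g^{\underline i}}\,\frac{\Gamma(2g-2i-\frac12)}{\Gamma(2g-\frac12)}\exp\frac{(1-ih)S(t_{i,l})-S(t)}h .$$
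These expressions vanish when the corresponding index leaves the allowed range. The functions $p/t$, $q$ and $h^{-2i}\omega_{i,l}$ are analytic in $(t,h)$ near $[0,1]\times\{0\}$.

By (9), the values of $p$ and $q$ at $h=0$ are
$$p_0=\frac{T(1-t)}{5-t}=1-\frac{\theta^2}{3T},\qquad q_0=\frac{(5-t)^2A^2}{48\,T^5}=\frac{\theta^2}{3T}.\tag{12}$$
Hence $p+q=1-\kappa(t)h+O(h^2)$ with $\kappa$ analytic. At $t=0$ we have $p=0$ and $q=1+O(h^2)$, so $\kappa(0)=0$. Also $p_0=\frac75t+O(t^2)$.

Let $v=p_0-tq_0$. Applying $T\,d/dT$ to $p_0+q_0=1$ gives
$$v=\dot t\,\Big(\frac{4T}{(5-t)^2}+\frac{2q_0}{5-t}\Big)>0\qquad(0<t<1).$$
Since $v'(0)=2/5$ and $v(1)=1$, the function $v/t$ is analytic and positive on $[0,1]$.

### Step 2: the quadratic terms are small

We claim that, uniformly in $k$ and for every fixed $I$,
$$\sum_{i>I}\sum_l\omega_{i,l}=O(g^{-2I-1}),\qquad\text{and hence}\qquad\sum_{i,l}\omega_{i,l}=O(g^{-2}).\tag{13}$$

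We have $e^{g\eta(k/g)}/(g+1)\le\binom gk\le e^{g\eta(k/g)}$. Concavity of $S+\eta$ therefore gives $N_{i,l}N_{g-i,k-l}\le(g+1)\gamma_iN_{g,k}$. By (10),
$$\sum_{I<i\le g/2}\ \sum_l2^i\,\frac{N_{i,l}N_{g-i,k-l}}{N_{g,k}}=O(g^{-2I-1}).\tag{14}$$
So it suffices to prove $r_{g,k}=O(2^g)$.

The first coefficient in (1) is at most $1/2$ for $k\ge1$. Summing (1) over $k$ shows that $s_g=\sum_kc_{g,k}/g!^2$ satisfies $s_g\le5s_{g-1}+\sum_i s_is_{g-i}$. Thus $s_g$ is majorized by the coefficients of an algebraic series, and
$$c_{g,k}\le C^g\,g!^2.\tag{15}$$
Consequently $\lambda=\inf\{\mu\ge1:r_{g,k}=O(\mu^{g+k})\}$ is finite.

Suppose $\lambda>1$, and choose $\mu$ with $1<\mu<\lambda<\sqrt2\,\mu$. Then $c_{i,l}\,\mu^{-i-l}=O(2^iN_{i,l})$. By (11) and (14), the numbers $r_{g,k}\mu^{-g-k}$ satisfy a recursion with nonnegative weights of total mass $\mu^{-1}+O(1/g)$. They are therefore bounded, contradicting $\mu<\lambda$. So $\lambda=1$, which proves (13).

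### Step 3: expansions for fixed $k$

For $k=0$, (11) and (13) give $r_{g,0}\le(1+O(g^{-2}))\max_{g'<g}r_{g',0}$. So $r_{g,0}$ is bounded. Suppose it has an expansion in $1/g$ with error $O(g^{-M})$, where $M\ge0$. Then $r_{g,0}-r_{g-1,0}$ has an expansion starting at $g^{-2}$, with error $O(g^{-M-2})$. Summation improves $M$ to $M+1$. Thus $r_{g,0}$ has a complete expansion.

For general $k$ we use (3) and (4). Put $w=\tilde u-1$, $y=x-\frac12$, and
$$E=y+\tfrac12w^2+\tfrac{\epsilon^2}{12}w''.$$
Write $P\cot P=1-\sum_{j\ge1}d_j\epsilon^{2j}\partial_x^{2j}$, so that $d_1=\frac1{12}$ and $d_2=\frac1{720}$. Equations (3) and (4) become
$$E=-\sum_{j\ge2}d_j\epsilon^{2j}w^{(2j)},\qquad 2\epsilon\partial_\epsilon w-w+yw'-\tfrac12w^2w'=E'.\tag{16}$$

Give $\epsilon^{2g}T^m$ degree $5g+m$, so that $\partial_x$ has degree $-2$ and $P^2$ has degree $1$. Write $w=\sum_{k\ge0}w_k$ with $w_k$ of degree $k+1$. Then
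$$\sum_k kw_k=(\tfrac52\epsilon\partial_\epsilon+2y\partial_x-1)w.$$
The definition of $E$ gives the identity
$$\tfrac{\epsilon^4}{720}w^{(5)}-\tfrac15w-\tfrac35yw'-\tfrac12w^2w'=\tfrac{\epsilon^2}{60}E'''-\tfrac35w'E-\tfrac15wE'.$$
Combining these two formulas with (16), we obtain
$$\frac45\sum_kk\,w_k=-\frac{\epsilon^2}{60}E'''+\frac35w'E+\frac15wE'-\sum_{j\ge3}d_j\epsilon^{2j}w^{(2j+1)}.\tag{17}$$

Substitute the series (16) for $E$. The part of degree $k+1$ on the right of (17) is then a finite expression involving only $w_0,\dots,w_{k-1}$. So every $w_k$ is a polynomial in $\epsilon^2,w_0,w_0',w_0'',\dots$. The same holds for every homogeneous part of $u=\frac P{\sin P}\tilde u$.

By the case $k=0$, the series $w_0=-T+\sum c_{g,0}\epsilon^{2g}T^{1-5g}$ is $\mathcal A$-regular for $\mathcal A=\frac{4\sqrt3}5T^{5/2}$. By Lemma 7, so is each homogeneous part of $u$. Hence, for each fixed $k$, there is an expansion in integer powers
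$$r_{g,k}\sim\sum_{m\ge m_0(k)}R_m(k)\,h^m.\tag{18}$$

### Step 4: construction of the $f_j$

On $\mathbb R[[t,h]]$ define
$$\mathcal LF=F(t,h)-p\,F(t-h,h)-q\,F(t_{1,0},h_1)-\sum_{i\ge1}\sum_{l=0}^i\omega_{i,l}\,F(t_{i,l},h_i).$$
By Step 1,
$$\mathcal L\big(h^jf(t)\big)=h^{j+1}\big(vf'+(\kappa-jq_0)f\big)+O(h^{j+2}).\tag{19}$$
The higher terms are differential operators in $t$, with coefficients analytic on $[0,1]$, applied to $f$.

After setting $t=kh$, the same recursion defines $\mathcal L$ on series of the form (18). By (11) and (13), it annihilates (18). For any sequence $R$,
$$\mathcal L\big(R(k)h^m\big)=h^{m+1}D_mR+O(h^{m+2}),\qquad D_mR(k)=\tfrac75k\big(R(k)-R(k-1)\big)-mR(k).$$
Every sequence on $k\ge0$ has a unique expansion in the sequences $\binom kd$, $d\ge0$, and
$$D_m\binom kd=\Big(\frac75d-m\Big)\binom kd.$$

For $m<0$, the operator $D_m$ is invertible on each finite range $0\le k\le k_0$. Considering the lowest power of $h$ on that range gives $R_m=0$ for $m<0$.

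Next we show by induction that $R_m$ is a polynomial of degree at most $m$. If this holds below $m$, then $\sum_{j<m}R_j(k)h^j\in\mathbb R[t,h]$. By (19), its image under $\mathcal L$ lies in $h\,\mathbb R[[t,h]]$. So $D_mR_m$ is a polynomial of degree at most $m$. Since $\frac75d-m\ne0$ for $d>m$, the same is true of $R_m$.

Therefore (18) equals $F(kh,h)$ for some $F=\sum_j f_j(t)h^j\in\mathbb R[[t,h]]$ with $\mathcal LF=0$. By (19),
$$vf_j'+(\kappa-jq_0)f_j=\text{a differential expression in }f_0,\dots,f_{j-1}.$$
By induction the right side is analytic on $[0,1]$. The equation has a regular singular point at $0$, so its formal solution $f_j$ converges. There is no other singular point in $[0,1]$, so $f_j$ is analytic on $[0,1]$.

### Step 5: uniformity in $k$

Fix $M$. Since $v/t$ is bounded below, we can choose an integer $d\ge0$ with $\kappa+d\,v/t-Mq_0\ge2$ on $[0,1]$. Put $L=M+d$ and
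$$\mathcal E_{g,k}=r_{g,k}-\sum_{j<L}f_j(k/g)g^{-j},\qquad X_{g,k}=(k+1)^dg^{-L}.$$
By Step 4, $\mathcal E_{g,k}=O(g^{-L})$ for each fixed $k$. By (19), Taylor's theorem and (13), $\mathcal E$ satisfies (11) up to an error $O(g^{-L-1})$, uniformly in $k$.

For $k\ge1$ and $i\le g/2$ we have
$$\frac{X_{g,k-1}}{X_{g,k}}=1-\frac dk+O(k^{-2}),\qquad \frac{X_{g-1,k}}{X_{g,k}}=1+Lh+O(h^2),\qquad \frac{X_{g-i,k-l}}{X_{g,k}}\le2^L.$$
Also $p/k=h\,(p_0/t+O(h))$. So the right side of (11), evaluated on $X$, equals
$$X_{g,k}\Big(1-h\big[\kappa+d\,v/t-Mq_0+O(1/k)\big]\Big).$$
This is at most $(1-h)X_{g,k}$ once $k\ge k_0$, for a suitable $k_0$.

Choose $C$ larger than the constant in the error $O(g^{-L-1})$, and such that $|\mathcal E_{g,k}|\le CX_{g,k}$ for $k<k_0$. For $k\ge k_0$, induction on $g+k$ gives
$$|\mathcal E_{g,k}|\le C(1-h)X_{g,k}+Ch^{L+1}\le CX_{g,k}.$$
Since $X_{g,k}\le2^dg^{-M}$, the uniform expansion follows.

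Finally, (6) gives $f_0(1)=\pi^{-1/2}$. We have $f_0'=-(\kappa/v)f_0$, and $\kappa/v$ is analytic on $[0,1]$. Hence $f_0>0$ on $[0,1]$.

## 5. Summing over $k$

**Lemma 8.** Let $\Phi(t,z)$ and $F_j(t,z)$ be analytic on $[0,1]\times[0,z_0]$, with $t(1-t)\Phi_{tt}<1$. Suppose $F_{g,k}(z)\sim\sum_j F_j(k/g,z)g^{-j}$ uniformly. Then, uniformly for $0\le z\le z_0$,
$$\sum_{k=0}^g\binom gkz^ke^{g\Phi(k/g,z)}F_{g,k}(z)\sim e^{g\Psi(z)}\sum_{j\ge0}\widehat F_j(z)g^{-j}.$$
Each $\widehat F_j$ is analytic, and depends linearly and continuously on $F_0,\dots,F_j$ in the $C^\infty$ topology. For $z>0$, $\Psi(z)$ is the maximum of $\eta(t)+t\log z+\Phi(t,z)$, and
$$\widehat F_0=F_0\big/\sqrt{1-t(1-t)\Phi_{tt}}$$
evaluated at the maximum point. At $z=0$ we have $\widehat F_0=F_0(0,0)$.

*Proof.* Introduce a second parameter $\xi\in[0,z_0]$. Let $Z$ be the sum of the weights $\binom gk\xi^ke^{g\Phi(k/g,z)}$, and let $\mathbb E$ be the associated expectation, with $t=k/g$. From $(k+1)\binom g{k+1}=(g-k)\binom gk$ we get
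$$\mathbb E[t\,f(t)]=\mathbb E\big[\xi(1-t)\,e^{(\Phi(t+h)-\Phi(t))/h}f(t+h)\big].\tag{20}$$

The function $\psi=t-\xi(1-t)e^{\Phi_t}$ has exactly one zero $\tau$ in $[0,1]$, and it is simple. This is clear for $\xi=0$. For $\xi>0$ it holds because $\log\frac t{1-t}-\Phi_t$ has positive derivative.

So $\tau$ is analytic in $(\xi,z)$, and every analytic $F(t,\xi,z)$ can be written as $F|_{t=\tau}+\psi f$ with $f$ analytic. By (20) and Taylor's theorem,
$$\mathbb E F\sim F|_{t=\tau}+\sum_{j\ge1}h^j\,\mathbb E F^{[j]},$$
where the $F^{[j]}$ are analytic and depend linearly and continuously on $F$. Iterating gives a complete uniform expansion of $\mathbb EF$ with analytic coefficients.

By (20) again,
$$\partial_\xi\log Z=g\,\mathbb E\big[(1-t)e^{(\Phi(t+h)-\Phi(t))/h}\big],\qquad \log Z|_{\xi=0}=g\Phi(0,z).$$
Integrating from $\xi=0$ to $\xi=z$ gives the expansion of $Z$, and hence that of the sum. For fixed $z>0$, Stirling's formula and Laplace's method identify $\Psi$ and $\widehat F_0$. For $z=0$ the sum has only one term. ∎

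From now on $\delta$ refers to $\mathcal A=A$.

**Lemma 9.** The series $\epsilon^2\mathcal H$ is $A$-regular, and
$$\phi:=\delta G=e^{-A/\epsilon}\epsilon^{3/2}\phi_0\exp\Big(\sum_{j\ge1}\ell_j\epsilon^j\Big),\qquad \phi_0=\frac{Tf_0(t)}{2\theta\sqrt A}\sqrt{\frac{\dot t}{t(1-t)}},\tag{21}$$
with analytic functions $\ell_j(x)$. For every even entire function $\varphi$, the series $\varphi(P)u$ is $A$-regular and $\delta(\varphi(P)u)=\varphi(P)\phi'$.

*Proof.* Apply Lemma 8 with $z=T$ and $\Phi=S$. By (9),
$$[\epsilon^{2g}]u=\Gamma(2g-\tfrac12)A^{-2g}\Big(Tf_0\sqrt{\dot t/(t(1-t))}+O(1/g)\Big),$$
with a complete expansion. Passing to $\mathcal H_g^{(r)}$, for any $r\ge0$, multiplies the summand by $(g/T^2)^{r-2}$ times an analytic function of $(t,h)$. This proves regularity. Formula (21) follows from $\delta u=\phi'$ and $A'=-2\theta$.

For the last assertion, set $c_{0,0}=-1$. The coefficient of $\epsilon^{2g}T^{1+k-5g}$ in $(2P)^{2j}u$ is
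$$c^{(j)}_{g,k}=c_{g-j,k-j}\prod_{i=1}^{2j}(5g-1-k-2i).$$
Fix $M$. We claim that for some $C$, uniformly in $j,g,k$,
$$c^{(j)}_{g,k}/N_{g,k}=\sum_{m<M}f_{j,m}(t)h^m+O(C^jh^M),\tag{22}$$
where the $f_{j,m}$ are holomorphic and $O(C^j)$ on a fixed complex neighbourhood of $[0,1]$.

For small $\alpha>0$ and $1\le j\le\alpha g$, the left side of (22) is $r_{g-j,k-j}$ times
$$\prod_{i=0}^{j-1}\frac{t-ih}{1-ih}\ \prod_{i=1}^{2j}\frac{5-t-(2i+1)h}{2-(i+\frac12)h}\ \exp\frac{(1-jh)S(t_{j,j})-S(t)}h .$$
This factor is holomorphic and $O(C^j)$ for $t$ near $[0,1]$ and $|h|\le2\alpha/j$. So (22) follows from §4 and Cauchy's estimates, after enlarging $C$. For $j>\alpha g$, (15) shows that the left side is at most exponential in $g$, hence in $j$. Then (22) holds after enlarging $C$ again.

Since $\varphi$ is entire, (22) can be summed against its Taylor coefficients. Lemma 8, with its continuity statement, and Lemma 7 finish the proof. ∎

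## 6. The amplitude, and the proof of Theorem 4

### The linearized equations

Put
$$\Theta=P\phi/\phi=\theta+\sum_{j\ge1}\theta_j\epsilon^j,\qquad \tilde\Theta=\frac{\sin P}P\,\Theta.$$
Applying $\delta$ to (3) gives $(\cos P)(\Theta\phi)=\tilde u\,(\sin P)\phi$.

By Taylor's formula, $e^{\pm iP}$ is the shift $x\mapsto x\pm i\epsilon/2$. This holds coefficientwise, because each $\epsilon$-coefficient of $\phi(x+\lambda\epsilon/2)/\phi(x)$ is entire in $\lambda$. The ratio of the two shifts of $\phi$ is $e^{2i\tilde\Theta}$. Therefore
$$\big((\cos P)\Theta\big)\cot\tilde\Theta-(\sin P)\Theta=\tilde u.\tag{23}$$
Applying $\delta$ to (5) gives
$$\epsilon\partial_\epsilon\log\phi=\frac32+\frac1\epsilon\Big[(u-2x)\Theta+\frac13(\Theta+P)^2\Theta\Big].\tag{24}$$

### End of the proof of Theorem 1

The coefficient of $\epsilon$ in (23) gives $B\theta_1/\sin^2\theta=-\theta'/2$. Since $dB/d\theta=2\sin^2\theta$, this says $\theta_1=-B'/(4B)$. By definition, $\theta_1=\phi_0'/(2\phi_0)$. So $\phi_0\sqrt B$ is constant.

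Let $\theta\to\pi$ in (21). Then $f_0\to\pi^{-1/2}$, $A/T^2\to\pi$, $B\to\pi$ and $\dot t/(t(1-t))\to1$. Hence
$$\phi_0=\frac1{2\pi^{3/2}\sqrt B}.$$
By (21), this is the stated formula for $f_0$. ∎

As a check, $f_0(0)=\sqrt{6/5}\,\pi^{-3/2}$ recovers the known Painlevé I constant.

### Proof of Theorem 4

Consider the ring of functions
$$\mathcal R=\mathbb Q\big[\theta^2,\ (1-T)/\theta^2,\ 1/T,\ \theta^2/\Delta\big].$$
It contains $T$ and $\Delta/\theta^2$. It is preserved by $\theta^2\partial_x$, because $T'=-1/T$ and $\theta'/\theta=-1/(T\Delta)$.

At $x=0$ we have $\theta=\pi/2$, $T=1$, $\Delta=\theta^2$ and $A=\theta^3/3=\pi^3/24$. So elements of $\mathcal R$ take values in $\mathbb Q[\pi^2]$ there.

Put $\mathcal W_m=\theta^m\mathcal R[[\epsilon/\theta^3]]$. Then
$$\mathcal W_m\mathcal W_{m'}\subset\mathcal W_{m+m'},\qquad\mathcal W_{m+2}\subset\mathcal W_m,\qquad P\,\mathcal W_m\subset\mathcal W_{m+1}.$$
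We have $\cot\theta=(1-T)/\theta\in\mathcal W_1$. The formulas of §2 show that $x,u,\tilde u\in\mathcal W_2$ and $G\in\mathcal W_4$.

We show by induction that $\Theta\in\mathcal W_1$. Suppose its truncation below order $\epsilon^j$ lies in $\mathcal W_1$. Evaluate the left side of (23) on this truncation. The result lies in $\mathcal W_2$, by the formula
$$\cot(\theta+a)=\frac{\cot\theta-\tan a}{1+\cot\theta\tan a}.$$
The unknown $\theta_j$ enters the coefficient of $\epsilon^j$ in (23) as $-(\Delta/\theta)\theta_j$. Hence $\theta_j\in\theta^{1-3j}\mathcal R$, as required.

The bracket in (24) therefore lies in $\mathcal W_3$. Its coefficient of $\epsilon^{j+1}$ is $j\ell_j$, so $\ell_j\in\theta^{-3j}\mathcal R$.

For $n\ge0$ define power series $Y_n$ in $\epsilon$ by
$$\partial_x^n\,\delta(\epsilon^2\mathcal H)=(2\theta/\epsilon)^{n-1}Y_n\,\phi .$$
Then $Y_1=1$ and
$$Y_{n+1}-Y_n=\frac1\theta\Big(\Theta-\theta+P+(n-1)\frac{\epsilon\theta'}{2\theta}\Big)Y_n.\tag{25}$$
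The operator on the right is affine in $n$, preserves each $\mathcal W_m$, and raises the order in $\epsilon$. By induction on $j$, the coefficient $[\epsilon^j]Y_n$ is a polynomial in $n$ with coefficients in $\theta^{-3j}\mathcal R$.

Evaluate at $x=0$ and use the definition of $\delta$. We obtain
$$a_{g,n}\sim\frac{\pi^{n-3}}{\sqrt2}\Big(\frac{24}{\pi^3}\Big)^{2g+n-5/2}\sum_{j\ge0}y_j(n)\,\Gamma(2g+n-\tfrac52-j),\tag{26}$$
with $y_0=1$ and $y_j\in\mathbb Q[\pi^2][n]$. Insert this in (2). The correction terms in Stirling's series for $\Gamma(ag+b)$, with $a$ a positive integer, are rational polynomials in $b$. This gives the expansion of $V_{g,n}$, with leading term $V^*_{g,n}$.

For the Siegel–Veech constant, note that $\delta(\epsilon^2u+G^2)=2(\epsilon\Theta+G)\phi$. Write its $n$th derivative as $(2\theta/\epsilon)^{n-1}\tilde Y_n\phi$. Then $\tilde Y_n$ satisfies (25), and $\epsilon\tilde Y_0=4\theta(\epsilon\Theta+G)\in\mathcal W_5$.

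The constant term of $\epsilon\tilde Y_n$ is $4\theta\mathcal H_0'$, which vanishes to second order at $x=0$. Hence
$$\tilde Y_n|_{x=0}\in\pi^2\,\mathbb Q[\pi^2,n][[\epsilon/A]],$$
with constant term $\pi^2$. So the right side of (7) is $\pi^2$ times a quantity with an expansion of the form (26). Dividing by $4\pi^2a_{g,n}$ completes the proof. ∎

*Example.* At $x=0$, equations (23) and (24) give
$$\theta_1=\frac1{2\theta^2},\qquad\theta\theta_2=-\frac18-\frac1{3\theta^2}-\frac5{4\theta^4},\qquad\ell_1=-\frac1{6\theta}-\frac5{12\theta^3}.$$
Thus $y_1=-\frac{\pi^2}{72}-\frac5{36}+\frac{(n-1)(4-n)}{12}$, and Stirling's series gives $m_1=-\pi^2/144$.

## 7. Uniformity in the number of poles

### Proof of Theorem 2

For $g\ge2$,
$$a_{g,n}=\sum_kc_{g,k}\,2^{n-2}\,\frac{\Gamma\big(n+\frac{5g-5-k}2\big)}{\Gamma\big(\frac{5g-1-k}2\big)}.\tag{27}$$
Put $\nu=n/g$ and $z=(5+2\nu)^{-1/2}$. With $t=k/g$, put $\beta=5-t$ and $\beta_1=\beta+2\nu=(1-z^2t)/z^2$. By Stirling's series, the factor multiplying $c_{g,k}$ is, uniformly in $n$ and $k$,
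$$g^{n-2}e^{-n}\,\beta_1^{\,g\beta_1/2-3}\,\beta^{\,1-g\beta/2}\,(1+\cdots).$$
The dots denote an expansion in $1/g$ whose coefficients are polynomials in $1/\beta$ and $1/\beta_1$.

Insert Theorem 1 and remove the factor $\Gamma(2g-\frac12)g^{n-2}e^{-n}z^{6-5g-2n}$. What remains has the form treated in Lemma 8, on $0\le z\le5^{-1/2}$, with $F_0>0$ and
$$\Phi=S(t)+\frac{(1-z^2t)\log(1-z^2t)}{2z^2}-\frac12\beta\log\beta .$$
The hypothesis of the lemma holds by (9), since $\Phi_{tt}=S''+\frac12(\beta_1^{-1}-\beta^{-1})\le S''$.

By (9), the maximum point satisfies $T^2=\beta/\beta_1$. Since $\beta=4\theta T^2/A$, this means $\beta_1=4\theta/A$, or equivalently $\nu=4\theta x/A$. From (8) we get $\dot t=\beta(\beta/2-2-T/\Delta)$. So at the maximum point
$$1-t(1-t)\Phi_{tt}=\frac{t(1-t)}{\dot t}\Big(1+\frac{x\dot t}\beta\Big)=\frac{t(1-t)}{\dot t}\,T^2J .$$
Lemma 8 now gives
$$a_{g,n}\sim\frac{\Gamma(2g-\frac12)}{16\pi^{3/2}g^2}\,\frac{A^{5/2-2g}}{\theta\sqrt{BJ}}\Big(\frac{4g\theta}{eA}\Big)^n(1+\cdots),$$
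uniformly in $n$, with coefficients analytic in $z$.

Insert this in (2) and apply Stirling's series once more. The leading term is $K\Omega^g\Pi^n$. The new corrections are polynomials in $1/(3+\nu)$ and $1/(4+\nu)$, so they are analytic in $z$. Finally, $z=T/\sqrt{5-t+tT^2}$ is analytic in $T\in[0,1]$. ∎

### Proof of Corollary 3

At $\nu=0$ we have $\Omega=(8/3)^4$, $\Pi=16/3$ and $K=81/(2^{10}\pi)$, which are the constants in $V^*_{g,n}$. The function $K$ is bounded: as $T\to0$, the quantities $\nu,J,A,\theta,B$ have orders $T^{-2},T^{-2},T^{5/2},T^{1/2},T^{3/2}$.

From $A'=-2\theta$ and $\theta/A=\nu/(4x)$ we get $\frac d{d\nu}(\log\Omega+\nu\log\Pi)=\log\Pi$. Hence
$$\frac{V_{g,n}}{V^*_{g,n}}=\frac{K(n/g)}{K(0)}\exp\Big(g\int_0^{n/g}\log\frac{3\Pi}{16}\,d\nu+O(1/g)\Big).\tag{28}$$

Put $s=\cos\theta$. Substituting the definition of $\nu$, and using $\theta/\sin\theta=\int_0^{\pi/2}(1+s\cos a)^{-1}da$, gives
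$$\Pi=\frac{4\pi^2}3\,\frac{1+s^2/2}{(s+\theta/\sin\theta)^2},\qquad s+\frac\theta{\sin\theta}=\frac\pi2+s^2\int_0^{\pi/2}\frac{\cos^2a\,da}{1+s\cos a}.$$
The last integral decreases from $\pi/4$ at $s=0$ to $2-\pi/2>\pi/8$ at $s=1$. Since $\sqrt{1+s^2/2}\le1+s^2/4$, we get $\Pi<16/3$ for $0<\nu\le\infty$.

Near $\nu=0$ we have $s=\pi\nu/24+O(\nu^2)$, and so
$$\log\frac{3\Pi}{16}=-\frac{s^2}2+O(s^3)=-\frac{\pi^2\nu^2}{1152}+O(\nu^3).$$
Both assertions now follow from (28). ∎

### Proof of Theorem 5

Let $\langle\cdot\rangle$ be the average over $k$ weighted by the summands of (27). Put $m=5g-5-k$ and
$$\sigma_k=\frac{\partial_x^nT^{1-m}}{\partial_x^nT^{-m}}\bigg|_{x=0}=\prod_{i=0}^{n-1}\frac{m-1+2i}{m+2i}\le1 .$$
By Stirling's series, $\sigma_k$ has a uniform expansion with coefficients analytic in $(t,z)$. Its leading term is $\sqrt{\beta/\beta_1}$, which equals $T$ at the maximum point.

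Since $2\mathcal H_0'=\frac23(x-T^2+T^3)$, formula (7) gives
$$4\pi^2c_{\rm area}=\frac23n-\frac23\big\langle m(1-\sigma_k)\big\rangle+\Big\langle m(m+2)\,\sigma_k\,\frac{c_{g-1,k}}{c_{g,k}}\Big\rangle+O(1/g).$$
The error comes from $\sum\mathcal H_{g_1}'\mathcal H_{g_2}'$ over $g_1+g_2=g$ with $g_1,g_2\ge1$. In that sum the coefficient of $T^{1-m}$ is
$$\sum\frac{c_{g_1,k_1}c_{g_2,k_2}}{(5g_1-3-k_1)(5g_2-3-k_2)}=O(g^{-3})\,c_{g,k},$$
by (13) and Theorem 1.

By Lemma 8 and (12), the second average equals $12q_0T+O(1/g)=4\theta^2+O(1/g)$. The first equals $g\beta(1-T)+e(T)+O(1/g)$ with $e$ analytic on $[0,1]$. We have $e(1)=0$, because $\sigma_k=1$ when $n=0$.

Thus $e(T)$ and $4\theta^2-\pi^2$ are both $O(1-T)$. At the maximum point,
$$g\beta(1-T)=\frac{2nT^2}{1+T},\qquad 1-T^2=\frac{2n}{g\beta+2n},\qquad 4\le\beta\le5 .$$
This proves the formula for $c_{\rm area}$, and shows that its second term has order $n^2/(n+g)$. When $n=o(g)$ we have $\beta\to48/\pi^2$, so that term is $(1+o(1))\,n^2/(192g)$. The two limit statements follow. The formula for $\Lambda^+$ follows from §2(d). ∎
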